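# Potentials and the converse of the index theorem for families of self-adjoint elliptic boundary problems

Claude

*Autonomous unpublished manuscript*

***Contents***

1. Introduction
2. Families, potentials, and the index
3. The singularity of Green operators
4. Resonators and clusters
5. Multipoles
6. Wires
7. Replacing non-local perturbations by potentials
8. The index as the only obstruction
9. Examples

References

## 1. Introduction

**The index and invertibility.** Consider a formally self-adjoint elliptic differential operator $D_w$ of order $m$ in a Hermitian bundle $E$ over a compact connected manifold $X$, together with a self-adjoint elliptic boundary condition. Suppose that both depend continuously on a point $w$ of a compact space $W$. The resulting self-adjoint operators $A_w$ have an index in $K^1(W)$, which is zero if all of them are invertible.

By a *potential* we mean a formally self-adjoint differential operator of order $<m$ with compact support in the interior of $X$. For $m=1$ this is a Hermitian endomorphism of $E$. Adding potentials does not change the index, so the index is an obstruction to making the family invertible by potentials. Index theorems compute this obstruction. We prove that there is no other obstruction when $m$ is odd and $\dim X\geq3$.

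**Reference operators.** Ivanov [I1] proved the index theorem for families of order one with bundle-like boundary conditions. In [I2] he computed the index by means of boundary triplets. That method starts from a family of *invertible* boundary problems, the reference operators. They are found in [I2] for graded operators and for the doubles $T\oplus-T$, in both cases by adding an explicit potential supplied by the algebraic structure. For a general symbol there is no such candidate. Our theorem determines exactly when a suitable potential exists.

**Earlier work.** Melrose and Piazza [MP] showed that a family of index zero becomes invertible after adding *smoothing* operators. See [P2] for abstract versions and [LP] for coverings. Such a perturbation is non-local, and the perturbed operator is no longer differential.

For local boundary problems of order one on surfaces, Prokhorova [P1] proved that the index is the universal additive homotopy invariant vanishing on invertible families. Her theorem allows enlarging the bundle and deforming both the symbol and the boundary condition.

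There is a parallel question for the spin Dirac operator, in which the metric is varied. Ammann, Dahl, and Humbert [ADH] settled it for a single operator, and Ammann and Dahl [AD] for paths in dimensions two and four.

**The results.** Let $m$ be odd and $\dim X\geq3$. We keep the bundle, the principal symbols, and the boundary conditions fixed.

*A family $A_w$ has index zero if and only if there is a continuous family of potentials $V_w$ such that every $A_w+V_w$ is invertible.*

This is Theorem 8.1. It requires neither a Clifford structure nor unique continuation, and the boundary conditions may be non-local. Universality of the index in these dimensions follows at once (Corollary 8.2). Theorem 8.1 also applies to coverings, where it is non-trivial already for one operator.

*For an operator lifted from a closed manifold to a Galois covering with group $\Gamma$, a periodic potential can open a spectral gap at zero if and only if the index in $K_1(C_r^*\Gamma)$ vanishes.*

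The same construction determines the topology of the set of all suitable potentials (Theorem 8.3).

*For a single boundary problem $A$ on $X$, the space of potentials $V$ such that $A+V$ is invertible is weakly homotopy equivalent to $\mathbf Z\times BU$. Its components are classified by the spectral flow.*

We have not found these statements in the literature even for Dirac operators on closed manifolds. The last one is false in dimension one and, in general, for even order (Section 9). We do not treat dimension two.

**The method.** By the Melrose–Piazza theorem, the task is to imitate a non-local operator $\lambda\,bb^*$ of rank one by a potential. A concentrated potential tuned close to its first resonance imitates such an operator with $b$ a delta function. This mechanism is familiar from the theory of point interactions [AGHH].

For odd $m$ the leading singularity of the Green operator is an odd function with indefinite values. This allows us to combine three resonators so that their leading moments cancel, while staying at the first resonance. Iteration gives multipoles. A long row of multipoles is almost invisible from outside, but it forces distant resonators to oscillate together. In this way every $b$ can be obtained. Since only the first resonance is used, the potential can be switched off continuously, as is necessary in families.

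Imitating finite networks by differential operators is an idea used for Laplacians by Colin de Verdière [C] and for diffusion functionals by Camar-Eddine and Seppecher [CS]. In those works the leading coefficients are allowed to change.

Section 2 contains the required form of the Melrose–Piazza theorem. The resonators are constructed in Sections 3–6 and applied in Sections 7 and 8.

## 2. Families, potentials, and the index

**Coverings.** Throughout, $X$ is a compact connected manifold of dimension $n\geq3$, possibly with boundary, with a fixed smooth positive density. Its interior is denoted by $X^\circ$. Scalar products are linear in the first argument.

Let $\widetilde X\to X$ be a connected Galois covering with group $\Gamma$. For boundary problems on $X$ itself one takes $\Gamma=1$. We lift $E$ and differential operators to $\widetilde X$ without changing notation, and put $H=L^2(\widetilde X,E)$.

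A section $b\in C_c^\infty(\widetilde X^\circ,E)$ defines a bounded operator
$$b:\ell^2(\Gamma)\to H,\qquad \xi\mapsto\sum_\gamma\xi(\gamma)\,\gamma b .$$
Let $\mathcal K$ be the closed span of the operators $b'b^*$. A fundamental domain with boundary of measure zero identifies $H$ with $L^2(X,E)\otimes\ell^2(\Gamma)$. It identifies $\mathcal K$ with the tensor product of the algebra of compact operators and $C_r^*\Gamma$.

**Families of boundary problems.** Fix an odd number $m=2\ell+1$. Let $W$ be a compact Hausdorff space. Let $D_w$, $w\in W$, be formally self-adjoint elliptic differential operators of order $m$ in $E$, with coefficients continuous in $w$ in the $C^\infty$ topology. Their principal symbols are denoted by $\sigma_w$.

A *family of boundary problems* is a family of self-adjoint extensions $A_w$ of $D_w\,|\,C_c^\infty(\widetilde X^\circ,E)$ such that $w\mapsto(A_w-i)^{-1}$ is a norm continuous map into $\mathcal K$. For closed $X$ this condition is automatic. For $\Gamma=1$ it holds for continuous families of self-adjoint Shapiro–Lopatinskii problems. We will use nothing else about the boundary conditions.

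The *index* is the class of the Cayley transform $(A_w-i)(A_w+i)^{-1}$ in
$$K_1\bigl(C(W,\mathcal K)\bigr)=K_1\bigl(C(W)\otimes C_r^*\Gamma\bigr).$$
For $\Gamma=1$ this group is $K^1(W)$. If all $A_w$ are invertible, then the spectrum of the Cayley transform omits $-1$, and the index is zero.

Families of potentials and of compactly supported smooth sections are always assumed to be $C^\infty$-continuous and supported in a common compact subset of $X^\circ$.

**2.1. Lemma.** *If $V_w$ is a family of potentials, then $V_w(A_w-i)^{-1}$ is a continuous family in $\mathcal K$, and $A_w+V_w$ is a family of boundary problems with the same index as $A_w$.*

***Proof.*** By the interior elliptic estimate, the graph norm of $A_w$ controls the $H^m$ norm over the preimage of any compact subset of $X^\circ$, uniformly in $w$. Since $V_w$ has order $<m$, its compositions with mollifiers converge to it uniformly as operators $H^m\to H$. These compositions are continuous families in $\mathcal K$.

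This proves the first claim and shows that $V_w$ has relative bound zero. By the Kato–Rellich theorem and the resolvent identity, $A_w+tV_w$ is a family of boundary problems over $W\times[0,1]$. ∎

The next lemma is a version of the results of [MP] and [LP]. We prove it because our continuity assumption is weaker.

**2.2. Lemma.** *If the index is zero, then there is a continuous family of self-adjoint $K_w\in\mathcal K$ such that every $A_w+K_w$ is invertible.*

***Proof.*** Let $J=C(W,\mathcal K)$ and let $M$ be its multiplier algebra. We omit the subscript $w$. Since $(A-i)b'b^*\in J$, the space $(A-i)^{-1}J$ is dense in $J$. Hence bounded continuous functions of $A$ belong to $M$, and $J$ has an approximate unit consisting of compactly supported functions of $A$.

Put $F=A(1+A^2)^{-1/2}$. Then $(1+F)/2$ defines a projection in $M/J$. The exponential map $K_0(M/J)\to K_1(J)$ takes its class to the index, up to sign. This map is injective, because $J$ is stable and so $K_0(M)=0$ (see [B], Sections 9.3 and 12.2). After adding copies of $1$ and $0$, our projection is therefore homotopic to a constant diagonal one, and hence lifts to a projection.

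Choose a small coordinate ball $B$ in the fundamental domain and put $H'=L^2(B)\otimes\ell^2(\Gamma)$. Every finite multiple of $H$ can be identified with $H'$. Let
$$\widehat F=F\oplus1\oplus-1\quad\text{on}\quad\widehat H=H\oplus H'\oplus H' .$$
We have shown that the analogue of $J$ for $\widehat H$ contains a self-adjoint $k$ with $(\widehat F+k)^2=1$. It remains to absorb the extra summands.

Put $\varsigma_w(x)=\sigma_w(x,dx_1)$ for $x\in\overline B$. This matrix is invertible. Its signature is zero, since $\sigma_w$ is odd and the cotangent sphere is connected. Locally in $W$ its positive and negative bundles have unit sections over $\overline B$. Choose a finite partition of unity $\sum_{\nu\geq1}\rho_\nu^2=1$ on $W$, with such sections $\epsilon_\nu^\pm$ over the support of $\rho_\nu$. Define $\Psi_t:\widehat H\to H$ by
$$\Psi_t(u,\phi^+,\phi^-)=u+\sum_\nu\rho_\nu\,e^{i\nu tx_1}\bigl(\phi^+\epsilon_\nu^++\phi^-\epsilon_\nu^-\bigr).$$
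These operators are uniformly bounded. By the Riemann–Lebesgue lemma, $k(\Psi_t^*\Psi_t-1)k\to0$ in norm as $t\to\infty$.

For $\psi\in C_c^\infty(B,E)$ we have
$$(t^{-m}A\pm i)\bigl(e^{itx_1}(\varsigma\pm i)^{-1}\psi\bigr)=e^{itx_1}\psi+O(1/t).$$
It follows that
$$f(t^{-m}A)\,e^{itx_1}\psi-e^{itx_1}f(\varsigma)\psi\longrightarrow0$$
for $f(\lambda)=(\lambda\pm i)^{-1}$, and then for all $f\in C_0(\mathbf R)$ by the Stone–Weierstrass theorem. The convergence is in the norm of operators $\ell^2(\Gamma)\to H$ and is uniform in $w$. Take $f$ supported in an open half-line and equal to $1$ on the corresponding part of the spectrum of $\varsigma$. This gives $(F\Psi_t-\Psi_t\widehat F)k\to0$. Consequently
$$(F+\Psi_tk\Psi_t^*)^2=F^2+\Psi_t(\widehat Fk+k\widehat F+k^2)\Psi_t^*+o(1)=F^2+\Psi_t(1-\widehat F^2)\Psi_t^*+o(1)=1+o(1).$$

Let $\Lambda=(1+A^2)^{-1/4}$. Since $\Lambda J\Lambda$ is dense in $J$, there is a self-adjoint $K\in J$ such that $F+\Lambda K\Lambda$ is invertible. The operator $Y=F+i\Lambda^2$ is unitary. With $Z=(K-i)\Lambda Y^{-1}$ we have
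$$F+\Lambda K\Lambda=(1+\Lambda Z)Y,\qquad(A+K)\Lambda^2=(1+Z\Lambda)Y .$$
The operators $1+\Lambda Z$ and $1+Z\Lambda$ are invertible simultaneously, and $\Lambda^2$ maps $H$ onto the domain of $A$. Hence $A+K$ is invertible. ∎

The wave packets $e^{itx_1}\psi$ also show that each $A_w$ is unbounded both above and below.

## 3. The singularity of Green operators

**Green families.** Sections 3–6 take place in $X^\circ$ and involve neither boundary conditions nor coverings. Choose a metric and a connection, and let
$$E'=\bigoplus_{a=0}^{\ell}(T^*X)^{\otimes a}\otimes E,\qquad\mathbf ju=(u,\nabla u,\dots,\nabla^\ell u).$$
For $m=1$ we have $E'=E$ and $\mathbf j=1$.

Let $R_w$ be a formally self-adjoint parametrix of $D_w$ in $X^\circ$, depending continuously on $w$. We call $G_w=\mathbf jR_w\mathbf j^*$ a *Green family with the symbols $\sigma_w$*. It consists of formally self-adjoint classical pseudo-differential operators of order $-1$. The principal symbol of $G_w$ is
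$$\iota(\xi)\,\sigma_w(x,\xi)^{-1}\,\iota(\xi)^*,\qquad\text{where }\ \iota(\xi)u=\xi^{\otimes\ell}\otimes u .$$

We use charts in which the density is the Lebesgue measure, together with unitary trivializations of $E'$. Let $g_{w,x}(z)$ be the inverse Fourier transform of the above symbol. It is smooth for $z\neq0$, homogeneous of degree $1-n$, and odd, and $g_{w,x}(z)^*=g_{w,x}(-z)$. Therefore
$$g_{w,x}(z)=i\,h_{w,x}(z)$$
with Hermitian $h_{w,x}(z)$.

The remaining part of $G_w$ has order $-2$, and $n\geq3$. So the standard kernel estimates give
$$\partial_x^\alpha\partial_y^\beta G_w(x,y)=(-1)^{|\beta|}(\partial^{\alpha+\beta}g_{w,x})(x-y)+O\bigl(|x-y|^{2-n-|\alpha|-|\beta|}\bigr).\tag{1}$$
Here and below, estimates are uniform in $w$ and on compact subsets of charts. We often omit $w$.

**3.1. Lemma.** *For every $w$ and $x$ there is a vector $v\neq0$ such that $h_{w,x}(v)$ has both positive and negative eigenvalues.*

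***Proof.*** Freeze $w$ and $x$. Let $u$ be the inverse Fourier transform of $\xi^{\otimes2\ell}\otimes\sigma(\xi)^{-1}$. The entries of $u$ and of $h$ are linear combinations of each other, and $u$ does not vanish identically on $\mathbf R^n\setminus0$.

On $\mathbf R^n\setminus0$ the tensor $\partial u$ is symmetric and its contraction with $\sigma$ is zero. This is a system $Lu=0$ of order one with constant coefficients. Its symbol is injective. Indeed, if $\xi\neq0$ and $\xi\otimes a$ is symmetric, then $a=\xi^{\otimes2\ell}\ot imes a_0$, and the second equation becomes $\sigma(\xi)a_0=0$. Thus $L^*L$ is elliptic, and all solutions of the system are real analytic.

Suppose that $h$ is everywhere semidefinite, and let $\tau=\operatorname{tr}h$. Then $|u|\leq\mathrm{const}\,|\tau|$. Choose a smooth function $\chi$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. The sections $L(\chi(\tau/\varepsilon)u)$ are locally bounded uniformly in $\varepsilon$, and tend to zero pointwise as $\varepsilon\to0$. Hence $u_+=1_{\{\tau>0\}}u$ solves $Lu_+=0$, and is analytic on the connected set $\mathbf R^n\setminus0$.

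But $\tau$ is odd and non-zero, so it takes both signs. Therefore $u_+$ vanishes on an open set without vanishing identically, a contradiction. ∎

**Interaction of multipoles.** Given a vector $v\neq0$ in a chart and a vector $e$ in the fiber of $E'$, define the distribution $e_x^{(d)}$ by
$$\langle u,e_x^{(d)}\rangle=\langle\partial_v^du(x),e\rangle .$$
Put $p=n-1+2d$. By (1) and homogeneity, for $t>0$
$$\bigl\langle G\,{e'}^{(d)}_{x+tv},\,e_x^{(d)}\bigr\rangle=t^{-p}\bigl(i\,[e',e]+O(t)\bigr),\qquad[e',e]=c_d\,\langle h_{w,x}(v)e',e\rangle,\tag{2}$$
where $c_d$ is a non-zero real constant. For arbitrary orders $a,a'$,
$$\bigl\langle G\,{e'}^{(a')}_{x+tv},\,e_x^{(a)}\bigr\rangle=O\bigl(t^{1-n-a-a'}\bigr).\tag{3}$$

## 4. Resonators and clusters

**Attainable distributions.** Fix a Green family. Let $\|\cdot\|_*$ be the Hilbert norm on compactly supported distributions dual to the norm of $H^{n+5}(X,E')\subset C^5(X,E')$.

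For $s\in C_c^\infty(X^\circ,E')$ and a scalar function $y\in L^2(\operatorname{supp}s)$, put
$$Q_s(y)=\|y\|^2-\langle G(ys),ys\rangle .$$
This is the Birman–Schwinger form of the potential $u\mapsto\mathbf j^*(\langle\mathbf ju,s\rangle s)$.

Let $U\subset X^\circ$ be open. Let $f_w$ be a $\|\cdot\|_*$-continuous family of distributions supported in a compact subset of $U$. We say that $f$ is *attainable in $U$* if for every continuous $a:W\to\mathbf R$ and every $\eta>0$ there is a family $s_w\in C_c^\infty(U,E')$ with the following property. For each $w$ there are a bounded linear functional $\zeta$ and a bounded Hermitian form $P\geq0$ on $L^2(\operatorname{supp}s_w)$ such that

(i) $P$ has a non-zero null vector, and $\|y\|_\circ=\bigl(|\zeta(y)|^2+P(y)\bigr)^{1/2}$ is equivalent to the $L^2$ norm;

(ii) $\bigl|\,Q_s(y)-a|\zeta(y)|^2-P(y)\,\bigr|\leq\eta\,\|y\|_\circ^2$;

(iii) $\|ys-\zeta(y)f\|_*\leq\eta\,\|y\|_\circ$.

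We call such an $s$ a *resonator* for $f$ with the *tuning* $a$ and the *error* $\eta$. Thus a resonator has a single visible mode, whose source is $f$ and whose energy is $a$. No continuity of $\zeta$ or $P$ in $w$ is required.

We say that $f$ is attainable *near* a compact set if it is attainable in every neighborhood of this set. Attainability is preserved by uniform limits in the norm $\|\cdot\|_*$. It is also preserved by multiplication by a continuous function $z:W\to\mathbf C\setminus0$, as one sees by using the tuning $a/|z|^2$ and the functional $\zeta/z$.

**Clusters.** A *cluster in $U$* is a collection of families $f_1,\dots,f_N$, attainable in open sets $U_1,\dots,U_N$ whose closures are disjoint compact subsets of $U$. For $j\neq k$ put
$$C_{jk}=\langle Gf_k,f_j\rangle,\qquad a_j=\sum_{k\neq j}C_{jk}.$$
The cluster is *balanced* if all $a_j$ are real and the form
$$q(z)=\sum_ja_j|z_j|^2-\sum_{j\neq k}C_{jk}\,z_k\overline{z_j}$$
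on $\mathbf C^N$ is non-negative and vanishes only for $z_1=\dots=z_N$.

**4.1. Lemma.** *Suppose that for every $\eta>0$ there is a balanced cluster in $U$ such that*
$$\Bigl\|\sum_jf_j-f\Bigr\|_*\leq\eta\qquad\text{and}\qquad\Bigl\|\sum_j(z_j-z_1)f_j\Bigr\|_*^2\leq\eta^2q(z)$$
*for all $w$ and $z$. Then $f$ is attainable in $U$.*

***Proof.*** Fix $a$, $\eta$, and such a cluster. Choose resonators $s_j$ for $f_j$ in $U_j$ with a common error $\eta'$. Take the tuning $a_1+a$ for $j=1$ and $a_j$ for $j>1$. Put $s=\sum s_j$.

Write $y=\sum y_j$ according to the supports, and put $z_j=\zeta_j(y_j)$. Define
$$\zeta(y)=z_1,\qquad P(y)=q(z)+\sum_jP_j(y_j).$$
Condition (i) holds. By the compactness of $W$, the sum $\sum\|y_j\|_\circ^2$ is at most $\|y\|_\circ^2$ times a constant depending only on the cluster.

For $j\neq k$ the kernel of $G$ is smooth near $\overline U_j\times\overline U_k$. So (iii) for the $s_j$ gives
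$$\langle G(y_ks_k),y_js_j\rangle=C_{jk}\,z_k\overline{z_j}+O(\eta')\|y\|_\circ^2 .$$
Together with (ii) for the $s_j$, this yields $Q_s(y)=a|\zeta|^2+P(y)+O(\eta')\|y\|_\circ^2$. Moreover,
$$\|ys-z_1f\|_*\leq\Bigl\|\sum_jz_jf_j-z_1f\Bigr\|_*+O(\eta')\|y\|_\circ\leq\bigl(2\eta+O(\eta')\bigr)\|y\|_\circ .$$
Now take $\eta'$ small. ∎

**A criterion for balance.** For $1\leq l<N$ define the *current* and the *stiffness* at $l$ by
$$I_l=\sum_{j\leq l<k}\operatorname{Im}C_{jk},\qquad S_l=\operatorname{Re}C_{l,l+1}-\sum_{\substack{j\leq l<k\\k-j\geq2}}(k-j)\bigl(|\operatorname{Re}C_{jk}|+|\operatorname{Im}C_{jk}|\bigr).$$

**4.2. Lemma.** *If all currents vanish, then all $a_j$ are real and $q(z)\geq\sum_lS_l\,|z_{l+1}-z_l|^2$.*

***Proof.*** With $I_0=I_N=0$ we have $\operatorname{Im}a_j=I_j-I_{j-1}=0$. Hence
$$q(z)=\sum_{j<k}\operatorname{Re}C_{jk}\,|z_k-z_j|^2+2\sum_{j<k}\operatorname{Im}C_{jk}\,\operatorname{Im}(z_k\overline{z_j}).$$
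Put $\Delta_l=z_{l+1}-z_l$. Then
$$\operatorname{Im}(z_k\overline{z_j})=\sum_{j\leq l<k}\operatorname{Im}(z_{l+1}\overline{z_l})-\sum_{j\leq l'<l<k}\operatorname{Im}(\Delta_l\overline{\Delta_{l'}}).$$
The first sum contributes $2\sum_lI_l\operatorname{Im}(z_{l+1}\overline{z_l})=0$ to $q$. The second sum is empty for $k=j+1$. In general, twice its absolute value is at most $(k-j)\sum_{j\leq l<k}|\Delta_l|^2$. The same bound holds for $|z_k-z_j|^2$, and the inequality follows. ∎

Multiplying each $f_j$ by $e^{i\theta_j}$ multiplies $C_{jk}$ by $e^{i(\theta_k-\theta_j)}$. If neighboring sites dominate the interaction, this can be used to remove the currents.

**4.3. Lemma.** *Suppose that for every $l$*
$$|C_{l,l+1}-1|\leq\frac1{20},\qquad\sum_{j\leq l<k,\ k-j\geq2}(k-j)|C_{jk}|\leq\frac1{20}.$$
*Then there are real numbers $\theta_1=0,\theta_2,\dots,\theta_N$ such that the numbers $e^{i(\theta_k-\theta_j)}C_{jk}$ have $I_l=0$ and $S_l\geq1/2$. They can be chosen as functions of $C$ in such a way that*
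$$|\theta_l(C)-\theta_l(C')|\leq2N\sum_{j<k}|C_{jk}-C'_{jk}| .$$

***Proof.*** Use the variables $\phi_l=\theta_{l+1}-\theta_l$, and let $I(\phi)$ be the vector of the new currents. On the cube $\max|\phi_l|\leq1/2$, the difference $I_l(\phi)-\sin\phi_l$ is bounded by $1/10$. Its Lipschitz constant for the maximum norm is also at most $1/10$.

Hence $\phi\mapsto\phi-I(\phi)$ maps the cube to itself, with Lipschitz constant at most $1/8+1/10<1/2$. Take its fixed point. There $I=0$ and $S_l\geq7/8-1/20-1/10$. Replacing $C$ by $C'$ changes the map by at most $\sum_{j<k}|C_{jk}-C'_{jk}|$, and moves the fixed point by at most twice this amount. ∎

## 5. Multipoles

**A model resonator.** Let $\gamma$ be a non-zero, odd, purely imaginary function on $\mathbf R^n\setminus0$, smooth and homogeneous of degree $1-n$. For a bounded measurable function $\rho\geq0$ supported in the unit ball, let $T_\rho$ be the operator with the kernel $\rho(z)\gamma(z-z')\rho(z')$. It is compact and self-adjoint.

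**5.1. Lemma.** *There is a smooth $\rho$ such that the largest eigenvalue of $T_\rho$ is positive and simple, and its eigenfunction $\varphi$ satisfies $\int\rho\varphi\neq0$.*

***Proof.*** It is enough to find a measurable $\rho$. Indeed, the compression of the convolution with $\gamma$ to the ball is compact. So bounded convergence of $\rho$ almost everywhere implies norm convergence of $T_\rho$, and the required properties survive approximation.

The operator $T_\rho$ anticommutes with complex conjugation. So its largest eigenvalue $\mu$ is positive whenever $T_\rho\neq0$. Among such $\rho$ choose one for which the multiplicity of $\mu$ is minimal.

For a bounded real function $\kappa$ put $\rho_t=e^{t\kappa}\rho$. The compression of the derivative of $T_{\rho_t}$ at $t=0$ to the eigenspace is the form $2\mu\int\kappa|y|^2$. By minimality the eigenvalue does not split, so this form is scalar for every $\kappa$. For an orthonormal basis $y_j$ of the eigenspace, the matrix $\bigl(y_j(z)\overline{y_k(z)}\bigr)$ is then scalar almost everywhere. Its rank is at most one, so $\mu$ is simple.

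Replace $\rho$ by zero on the set where $\varphi=0$. This compresses $T=T_\rho$ to a subspace containing $\varphi$, so $\mu$ remains the largest eigenvalue and remains simple.

Let $\varphi_t$ be a differentiable family of top eigenfunctions for $\rho_t$. Suppose that $\int\rho_t\varphi_t=0$ for all $\kappa$ and all small $t$. Then $\rho\perp\varphi$, so $\rho=(\mu-T)y$ for some $y$. The functions $\psi_t=e^{t\kappa}\varphi_t$ satisfy
$$T\psi_t=\mu_te^{-2t\kappa}\psi_t,\qquad\langle\psi_t,\rho\rangle=0 .$$
If $\int\kappa|\varphi|^2=0$, then $\dot\mu=0$ and $(\mu-T)\dot\psi=2\mu\kappa\varphi$ at $t=0$. Therefore
$$0=\langle\dot\psi,\rho\rangle=2\mu\int\kappa\,\varphi\,\overline y .$$
It follows that $\varphi\overline y$ is a constant multiple of $|\varphi|^2$. On the set where $\varphi=0$ we have $\mu y=\rho+Ty=0$. So $y$ is a multiple of $\varphi$, and $\rho=0$. This contradiction shows that some $\rho_t$ has the required properties. ∎

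**Uniformity in the symbol.** Fix a principal symbol $\sigma_0$, a chart, and a point $x_0$ in it. Let $h$ correspond to $\sigma_0$ and $x_0$. By Lemma 3.1 we can choose $v_0$ such that $h(v_0)$ is indefinite. It will be essential that the neighborhoods in the next theorem do not depend on the lower order terms of the Green family.

**5.2. Theorem.** *Let $0\leq d\leq4$ and $\langle h(v_0)e_0,e_0\rangle\neq0$. There are open neighborhoods of $\sigma_0$, $x_0$, $v_0$, $e_0$ with the following property. Suppose that the symbols $\sigma_w$ of a Green family, a point $x$, a vector $v$, and a continuous family $e=e_w$ lie in these neighborhoods. Then*
$$e_x^{(d)}+\sum_{a<d}(b_a)_x^{(a)}$$
*is attainable near $x$ for arbitrary continuous families of vectors $b_a$.*

***Proof.*** We use induction on $d$.

*The case $d=0$.* Apply Lemma 5.1 to $\gamma(z)=i\langle h(z)e_0,e_0\rangle$. The conclusions remain true with the same $\rho$, and with uniform bounds, for all $\sigma,x,e$ near $\sigma_0,x_0,e_0$. Put
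$$s(x')=\kappa\,\varepsilon^{-1/2}\rho\bigl((x'-x)/\varepsilon\bigr)\,e,\qquad y(x')=\varepsilon^{-n/2}\,\widehat y\bigl((x'-x)/\varepsilon\bigr),$$
where the number $\kappa>0$ will be chosen below. Then
$$Q_s(y)=\|\widehat y\|^2-\kappa^2\langle T^\varepsilon\widehat y,\widehat y\rangle .$$
By (1) and the Schur test, $T^\varepsilon$ differs by $O(\varepsilon)$ in norm from the model operator for $\sigma,x,e$.

Let $\mu$ be the largest eigenvalue of $T^\varepsilon$ and $\varphi$ a unit eigenfunction. For small $\varepsilon$ the numbers $\mu$ and $|\int\rho\varphi|$, and the gap below $\mu$, are bounded away from zero. Define $\kappa$ by
$$\kappa^{-2}=\mu+a\,\varepsilon^{n-1}\Bigl|\int\rho\varphi\Bigr|^2,$$
where $a$ is the prescribed tuning. It depends continuously on $w$.

For $\widehat y=c\varphi+y'$ with $y'\perp\varphi$ put
$$\zeta(y)=\kappa\,\varepsilon^{(n-1)/2}\,c\int\rho\varphi,\qquad P(y)=\|y'\|^2-\kappa^2\langle T^\varepsilon y',y'\rangle .$$
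Then $Q_s=a|\zeta|^2+P$. For small $\varepsilon$ we have $P(y)\geq\mathrm{const}\,\|y'\|^2$ with a positive constant. Taylor's formula for test sections gives
$$\|ys-\zeta(y)\,e_x^{(0)}\|_*=O(\varepsilon)|\zeta(y)|+O(\varepsilon^{(n-1)/2})\|y'\| .$$
Thus $s$ is a resonator with arbitrarily small error.

*The step from $d$ to $d+1$.* We want to attain $f=e_x^{(d+1)}+\sum_{a\leq d}(b_a)_x^{(a)}$. For a vector $e'$, to be determined, put
$$e_1=-\tfrac12(e+e'),\qquad e_2=e',\qquad e_3=\tfrac12(e-e'),$$
$$f_1=r^{-1}(e_1)^{(d)}_{x-rv},\qquad f_2=r^{-1}(e_2)_x^{(d)}+\sum_{a\leq d}(b_a)_x^{(a)},\qquad f_3=r^{-1}(e_3)^{(d)}_{x+rv}.$$
Since $e_1+e_2+e_3=0$ and $e_3-e_1=e$, we have $\|f_1+f_2+f_3-f\|_*=O(r)$ for bounded $e'$.

Use the form (2) for the order $d$, and write
$$[e,e]=\alpha,\qquad[e',e']=\alpha',\qquad[e,e']=\beta+i\beta' .$$
By (2) and (3), up to errors $O(r)$,
$$\begin{aligned}r^{p+2}C_{12}&=-\tfrac12\beta'-\tfrac i2(\beta+\alpha'),\\r^{p+2}C_{23}&=-\tfrac12\beta'+\tfrac i2(\beta-\alpha'),\\r^{p+2}C_{13}&=2^{-p}\bigl(\tfrac12\beta'-\tfrac i4(\alpha-\alpha')\bigr).\end{aligned}\tag{4}$$

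Consider first the right hand sides at $\sigma_0,x_0,v_0,e_0$. Their two currents vanish exactly when
$$\beta=0,\qquad\alpha'=-\vartheta\alpha,\qquad\text{where }\ \vartheta=(2^{p+1}-1)^{-1}.\tag{5}$$
As $n\geq3$, we have $p\geq2$ and $\vartheta\leq1/7$.

The form is indefinite and $\alpha\neq0$. So there is a vector $e^\perp$ with $[e^\perp,e_0]=0$ and $[e^\perp,e^\perp]=-\alpha$. We look for $e'$ in the form
$$e'=(\mu+i\operatorname{sgn}\alpha)\,e_0+\nu\,e^\perp,\qquad\mu,\nu\in\mathbf R.$$
Then $\beta=\mu\alpha$, $\beta'=-|\alpha|$, and $\alpha'=(\mu^2+1-\nu^2)\alpha$. The equations (5) have the solution $\mu=0$, $\nu=(1+\vartheta)^{1/2}$, with non-zero Jacobian. At this solution both stiffnesses of (4) are at least
$$|\alpha|\Bigl(\frac12-2\Bigl(\frac18+\frac1{14}\Bigr)\Bigr)=\frac3{28}|\alpha| .$$
Moreover, $[e_2,e_2]=-\vartheta\alpha$ and $[e_1,e_1]=[e_3,e_3]=(1-\vartheta)\alpha/4$ are non-zero. So the inductive assumption applies to these three vectors.

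Now return to the exact numbers $r^{p+2}C_{jk}$, keeping the same formula for $e'$. Their currents are polynomials of degree at most two in $\mu,\nu$, with coefficients continuous in $w$. These coefficients are close to the ones just considered, provided that $\sigma,x,v,e$ are close to $\sigma_0,x_0,v_0,e_0$ and $r$ is small. Only the bound on $r$ depends on the lower order terms of $G$ and on the $b_a$.

By the implicit function theorem the exact currents have a zero $(\mu,\nu)$ near the above solution, continuous in $w$. The leading coefficients $e_1$, $e_2+rb_d$, $e_3$ of $rf_1,rf_2,rf_3$ lie in the neighborhoods given by the inductive assumption. Hence $f_1,f_2,f_3$ form a cluster in any prescribed neighborhood of $x$ when $r$ is small.

By Lemma 4.2 this cluster is balanced, and
$$q(z)\geq\mathrm{const}\cdot r^{-p-2}\bigl(|z_2-z_1|^2+|z_3-z_2|^2\bigr)$$
with a positive constant. Since $\|f_j\|_*=O(1/r)$, we get $\|\sum(z_j-z_1)f_j\|_*^2=O(r^p)\,q(z)$. Lemma 4.1 completes the step. ∎

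## 6. Wires

**Good segments.** Fix a principal symbol $\sigma_0$ and a connected open set $U$ with compact closure in $X^\circ$. For each $x_0\in\overline U$ choose a chart and vectors $v_0,e_0$ as in Section 5, and take the neighborhoods given by Theorem 5.2 for $d=4$. Shrink them so that $\langle h(v)e_0,e_0\rangle$ keeps its sign and stays away from zero.

Finitely many of the neighborhoods of the points $x_0$ cover $\overline U$. Let $\mathcal O$ be the intersection of the corresponding neighborhoods of $\sigma_0$. *In this section $G$ is any Green family with symbols in $\mathcal O$.*

A segment $\{x+tv\mid0\leq t\leq L\}\subset U$ is *good* if it lies in one of these finitely many neighborhoods and $v$ lies in the corresponding neighborhood of $v_0$. We then write $e$ for the corresponding $e_0$.

A compact set $\Sigma\subset U$ is a *wire* if every family of the form
$$\sum_\nu(b_\nu)^{(0)}_{y_\nu}\tag{6}$$
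is attainable near $\Sigma$. Here the $y_\nu$ are finitely many distinct points of $\Sigma$, and the $b_\nu$ are arbitrary continuous families of vectors.

**6.1. Lemma.** *Every sufficiently short subsegment of a good segment is a wire.*

***Proof.*** Place points $x_1,\dots,x_N$ along the subsegment, from one end to the other, with $x_{j+1}-x_j=rv$. Thus $N=O(1/r)$. We use $d=4$, so that $p=n+7\geq10$.

Let $\alpha=\alpha_w$ be the value of $[e,e]$ at $x_1$. Put
$$\omega=-i\operatorname{sgn}\alpha,\qquad f_j^0=\omega^jr^2e^{(4)}_{x_j}.$$
We normalize all numbers $C_{jk}$ by dividing them by $|\alpha|r^{4-p}$. By (2), for $j<k$ the normalized numbers of the $f_j^0$ are
$$\omega^{k-j-1}(k-j)^{-p}(1+\epsilon_{jk}),$$
where $|\epsilon_{jk}|\leq1/40$ if the subsegment is short enough. The required bound on its length does not depend on $N$. Since $2\sum_{k\geq2}k^{2-p}<1/40$, the assumptions of Lemma 4.3 hold with $1/40$ in place of $1/20$. Let $\theta_j^0$ be the resulting phases. They are continuous in $w$.

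Let $f$ be the family (6). Move each $y_\nu$ to a nearest $x_j$, which changes $f$ by $O(r)$. Write the result as $\sum_j(b_j)^{(0)}_{x_j}$. The number of non-zero terms is bounded, and for small $r$ the distances between them are bounded from below. Put
$$f_j^1=f_j^0+e^{-i\theta_j^0}(b_j)^{(0)}_{x_j}.$$
By (3), the normalized interaction of a new term with an old one is $O(r^2|k-j|^{4-p})$. The normalized interaction of two new terms is $O(r^{p-4})$. So the changes $\delta C_{jk}$ of the normalized numbers satisfy
$$\sum_{j<k}(k-j)\,|\delta C_{jk}|=O(r^2).$$
Therefore Lemma 4.3 applies to the $f_j^1$ when $r$ is small, and gives phases with $\theta_j-\theta_j^0=O(r)$.

By Theorem 5.2 the families $f_j=e^{i\theta_j}f_j^1$ form a cluster in any neighborhood of the subsegment. By Lemmas 4.2 and 4.3 it is balanced, and
$$q(z)\geq\tfrac12|\alpha|\,r^{4-p}\sum_l|z_{l+1}-z_l|^2 .$$
Hence $\max_j|z_j-z_1|^2=O(r^{p-5})\,q(z)$. Finally, $\sum\|f_j^0\|_*=O(r)$. It follows that $\sum\|f_j\|_*=O(1)$ and $\|\sum f_j-f\|_*=O(r)$. Lemma 4.1 applies as $r\to0$. ∎

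**6.2. Lemma.** *Let $\Sigma$ be a wire, and let $I$ be a good segment all of whose subsegments are wires. If $\Sigma\cap I$ consists of one endpoint of $I$, then $\Sigma\cup I$ is a wire.*

***Proof.*** Let $y$ be this endpoint, and let $f$ be a family (6) supported in $\Sigma\cup I$. Since attainability is preserved by limits, we may assume that no $y_\nu$ equals $y$. Write $f=f'+f''$ with the summands supported in $\Sigma$ and $I$.

Let $y_r=y\pm rv\in I$, and let $I_r$ be the part of $I$ between $y_r$ and the other endpoint. For small $r$ and $\omega=\pm i$ the families
$$f_1=f'+r^{1/2}e_y^{(0)},\qquad f_2=f''+\omega\,r^{1/2}e_{y_r}^{(0)}$$
are attainable near the disjoint sets $\Sigma$ and $I_r$. By (2) with $d=0$, for a suitable choice of $\omega$
$$C_{12}=r^{2-n}\bigl(|[e,e]|+O(r)\bigr)+O(1).$$
So $|C_{12}|\to\infty$ and $C_{12}/|C_{12}|\to1$ as $r\to0$.

Multiply $f_2$ by $\overline{C_{12}}/|C_{12}|$. The cluster becomes balanced, with $q(z)=|C_{12}|\,|z_2-z_1|^2$. Its members are bounded and their sum tends to $f$, so Lemma 4.1 applies. ∎

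**6.3. Theorem.** *For every Green family with symbols in $\mathcal O$, every section $b\in C_c^\infty(U,E')$ is attainable in $U$.*

***Proof.*** An open set of directions contains a basis. So each point of $U$ can be joined to all nearby points by broken lines made of good segments. Since $U$ is connected, any finite subset of $U$ is contained in the set of vertices of such a broken line. Subdivide it so that Lemma 6.1 applies to every subsegment of every segment.

We construct a wire containing all the vertices, starting with the first segment. Suppose that the wire $\Sigma$ contains the initial point of the next segment but not its final point. Attach to $\Sigma$ the part of this segment which begins at its last point in $\Sigma$. By Lemma 6.2 the result is a wire.

Thus every family (6) supported in $U$ is attainable in $U$. The Riemann sums of $b$ have this form and converge to $b$ in the norm $\|\cdot\|_*$. ∎

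## 7. Replacing non-local perturbations by potentials

**Elementary families.** Call $b\in C_c^\infty(\widetilde X^\circ,E)$ *elementary* if its support lies in a connected open subset of $\widetilde X^\circ$ which projects injectively to $X$. For $\Gamma=1$ every $b$ is elementary. An *elementary family* is a finite sum
$$K_w=\sum_\alpha c_\alpha(w)\,b_\alpha b_\alpha^*$$
with elementary $b_\alpha$ and continuous real functions $c_\alpha$.

**7.1. Lemma.** *Every continuous family of self-adjoint elements of $\mathcal K$ is a uniform limit of elementary families.*

***Proof.*** By a partition of unity it is enough to approximate a single operator. The diagonal of $X\times X$ has measure zero. Hence a dense subspace of $\mathcal K$ is spanned by the operators $b'b^*$ for which $b$ and $b'$ are supported in lifts of two small balls with disjoint closures.

Join these lifts by an arc. As $n\geq3$, we may assume that its projection is embedded and meets the closed balls only at its ends. A small neighborhood of the arc and the two lifts then projects injectively. So $b$, $b'$, and $b+b'$ are elementary. It remains to note that
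$$b'b^*+b\,b'^*=(b+b')(b+b')^*-bb^*-b'b'^* .\qquad∎$$

**7.2. Lemma.** *Let $b$ be elementary. Every principal symbol has a neighborhood $\mathcal O$ with the following property. Let $A_w$ be a family of boundary problems with symbols in $\mathcal O$, and let $K_w$ be an elementary family such that all $B_w=A_w+K_w$ are invertible. Then for every continuous $\lambda:W\to[0,\infty)$ there is a family of potentials $V_w$, equal to zero where $\lambda=0$, such that all operators*
$$B_w+\lambda(w)\,bb^*-V_w$$
*are invertible.*

***Proof.*** Choose connected open sets $U\Subset U_1$ containing the support of $b$, such that $U_1$ projects injectively. Identify them with their images in $X^\circ$. Sections over the translates of $U_1$ become $\ell^2(\Gamma)$-valued sections over $U_1$, and $b\xi=b\otimes\xi$. We regard $b$ also as a section of the first summand of $E'$, so that $\mathbf j^*b=b$. Take $\mathcal O$ from Section 6 for the set $U$.

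*The true Green operator.* Let $G$ be a Green family for $D_w$, extended to $\ell^2(\Gamma)$-valued sections. Let $\widehat G=\mathbf jB^{-1}\mathbf j^*$. We claim that
$$\bigl|\langle(\widehat G-G)\phi,\phi'\rangle\bigr|\leq\mathrm{const}\,\|\phi\|_*\|\phi'\|_*\tag{7}$$
for $\phi,\phi'$ supported in $U$.

Let $R$ be a properly supported formally self-adjoint parametrix in $U_1$, and let $\chi\in C_c^\infty(U_1)$ be a real function equal to $1$ on $U$. Then $BR\chi=\chi+S$, where $S$ is bounded between any two Sobolev spaces. So $B^{-1}\chi=R\chi-B^{-1}S$. Using the adjoint of this identity as well, we get
$$\chi B^{-1}\chi=\chi R\chi-\chi RS+S^*B^{-1}S .$$
The last two terms are smoothing, uniformly in $w$. This proves (7).

*The potential.* Put $\beta=b^*B^{-1}b$, a bounded self-adjoint operator in $\ell^2(\Gamma)$, and $\beta_0=\langle Gb,b\rangle\in\mathbf R$. Choose $\lambda_0>0$ with $\lambda_0\|\beta\|\leq1/2$ for all $w$, and let $\mu=\max(\lambda,\lambda_0)$.

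By Theorem 6.3 there is a resonator $s$ for $b$ in $U$, with the tuning $a=\mu^{-1}-\beta_0$ and an arbitrarily small error $\eta$. Define
$$Vu=\frac\lambda\mu\,\mathbf j^*\bigl(\langle\mathbf ju,s\rangle\,s\bigr).$$
This is a family of potentials, of order at most $2\ell=m-1$, and $V=0$ where $\lambda=0$. It remains to consider a point $w$ with $\lambda>0$.

*Reduction to a bounded form.* For $u$ in the domain of $B$ put
$$\phi=(B+\lambda bb^*-V)u,\qquad y=\frac\lambda\mu\langle\mathbf ju,s\rangle,\qquad\xi=\lambda\,b^*u .$$
Then
$$u=B^{-1}\phi+B^{-1}\mathbf j^*(ys-b\xi).\tag{8}$$
Substituting (8) into the definitions of $y$ and $\xi$, we obtain
$$\mathcal M(y,\xi)=\bigl(\langle\mathbf jB^{-1}\phi,s\rangle,\ -b^*B^{-1}\phi\bigr).$$
Here $\mathcal M$ is the bounded self-adjoint operator in $\bigl(L^2(\operatorname{supp}s)\otimes\ell^2(\Gamma)\bigr)\oplus\ell^2(\Gamma)$ with the form
$$\frac\mu\lambda\|y\|^2-\frac1\lambda|\xi|^2-\bigl\langle\widehat G(ys-b\xi),\,ys-b\xi\bigr\rangle .\tag{9}$$
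If $\mathcal M$ is invertible, then (8) gives $\|u\|\leq\mathrm{const}\,\|\phi\|$. The self-adjoint operator $B+\lambda bb^*-V$ is then invertible.

*Invertibility of $\mathcal M$.* Conditions (i)–(iii) of Section 4 are statements about Hermitian forms, so they persist after tensoring with $\ell^2(\Gamma)$. Now $\zeta=\zeta(y)\in\ell^2(\Gamma)$.

Split $\widehat G$ as $G+(\widehat G-G)$, and apply (ii) to $\|y\|^2-\langle G(ys),ys\rangle$. In all other terms we may replace $ys$ by $b\zeta$, by (iii), (7), and the smoothness of $Gb$. The terms containing $\beta_0$ cancel, and we obtain
$$\|y\|^2-\bigl\langle\widehat G(ys-b\xi),ys-b\xi\bigr\rangle=P(y)+\frac{|\zeta|^2}\mu-\bigl\langle\beta(\zeta-\xi),\zeta-\xi\bigr\rangle+O(\eta)\bigl(\|y\|_\circ^2+|\xi|^2\bigr).\tag{10}$$
The constant in $O(\eta)$ depends neither on $w$ nor on the resonator.

Suppose that $\lambda\geq\lambda_0$, so that $\mu=\lambda$. With the norm $\|\cdot\|_\circ$, the space of the $y$ is the orthogonal sum of $\operatorname{Ker}\zeta$ and the null space of $P$. On the first summand $P$ is the square of the norm, and $\zeta$ maps the second one isometrically onto $\ell^2(\Gamma)$. Up to $O(\eta)$, the form (9) is the direct sum of $P$ and
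$$\lambda^{-1}\bigl(|\zeta|^2-|\xi|^2\bigr)-\bigl\langle\beta(\zeta-\xi),\zeta-\xi\bigr\rangle .$$
In the variables $\zeta-\xi$ and $\zeta+\xi$ the latter form has the matrix
$$\begin{pmatrix}-\beta&(2\lambda)^{-1}\\(2\lambda)^{-1}&0\end{pmatrix},$$
whose inverse is bounded uniformly in $w$. So $\mathcal M$ is invertible if $\eta$ is small.

Suppose that $0<\lambda<\lambda_0$, so that $\mu=\lambda_0$ and $\mu/\lambda>1$. By (10) and the choice of $\lambda_0$, the form (9) is positive and coercive on the subspace $\xi=0$ if $\eta$ is small. On the subspace $y=0$ it is at most $-|\xi|^2/(2\lambda)$. A self-adjoint block matrix with these two properties is invertible, as its Schur complement shows. In both cases the bound on $\eta$ is independent of $w$. ∎

**7.3. Theorem.** *Let $A_w$ be a family of boundary problems and $K_w=\sum c_\alpha(w)b_\alpha b_\alpha^*$ an elementary family, such that all $A_w+K_w$ are invertible. Then there are a family of potentials $V_{w,t}$ and an elementary family $K_{w,t}$, $t\in[0,1]$, such that all $A_w+V_{w,t}+K_{w,t}$ are invertible and*
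$$V_{w,0}=0,\qquad K_{w,0}=K_w,\qquad K_{w,1}=0 .$$
*If all $c_\alpha$ vanish at $w$, then $V_{w,t}=K_{w,t}=0$ for all $t$.*

***Proof.*** Split each $c_\alpha$ into its positive and negative parts, and split these by a partition of unity. We may then assume that each $c_\alpha$ has constant sign. We may also assume that, over its support, each of the families $\sigma_w$ and $-\sigma_w$ stays in a neighborhood given by Lemma 7.2 for $b_\alpha$.

We remove the terms one at a time. For a term $-c\,bb^*$ with $c\geq0$, apply Lemma 7.2 over $\operatorname{supp}c\times[0,1]$ with $\lambda=tc(w)$. Extend the resulting potentials by zero to $W\times[0,1]$. This gives a homotopy through invertible operators, at the end of which the term has been replaced by a potential. For a term of the opposite sign, apply the same argument to $-A_w-K_w$.

After each step, absorb the new potential into $A_w$ by Lemma 2.1. The principal symbols do not change, so the original splitting remains suitable. Concatenating the homotopies proves the theorem. ∎

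## 8. The index as the only obstruction

Recall that $X$ is connected, $\dim X\geq3$, and the order $m$ is odd.

**8.1. Theorem.** *A family of boundary problems $A_w$ has index zero in $K_1(C(W)\otimes C_r^*\Gamma)$ if and only if there is a family of potentials $V_w$ such that every $A_w+V_w$ is invertible.*

***Proof.*** If such potentials exist, the index vanishes by Lemma 2.1.

Conversely, suppose that the index vanishes. Lemma 2.2 provides $K_w$ such that all $A_w+K_w$ are invertible. The inverses are uniformly bounded, so by Lemma 7.1 we may assume that $K_w$ is elementary. Take $V_w=V_{w,1}$ from Theorem 7.3. ∎

**Local boundary problems of order one.** Let $\Gamma=1$ and $m=1$, and suppose that the boundary conditions are bundle-like and satisfy the Shapiro–Lopatinskii condition. By the main theorem of [I1], the index equals the topological index of the symbols and the boundary conditions. Hence the vanishing of this topological invariant is necessary and sufficient for the existence of bundle endomorphisms making the whole family invertible.

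**Periodic operators.** Let $X$ be closed and let $W$ be a point. Then Theorem 8.1 is the criterion for opening a gap stated in the introduction. For the covering $\mathbf R^n\to T^n$ the obstruction is the index of the Bloch family in $K^1(T^n)$. If it vanishes, a single periodic potential makes the Bloch operators invertible for all quasi-momenta.

**8.2. Corollary.** *Two families of boundary problems $A,A'$ of the same order on $X$ have equal indices if and only if there are families $B,B'$ of invertible boundary problems such that $A\oplus B$ and $A'\oplus B'$ differ, up to a unitary isomorphism of bundles, by a family of potentials.*

***Proof.*** The condition is sufficient by Lemma 2.1. Suppose that the indices are equal. Then $A'\oplus-A'$ and $A\oplus-A'$ have index zero. By Theorem 8.1, adding potentials turns them into invertible families $B$ and $B'$ respectively. After reordering the summands, both $A\oplus B$ and $A'\oplus B'$ differ from $A\oplus A'\oplus-A'$ by potentials. ∎

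In particular, every additive homotopy invariant which vanishes on invertible families depends only on the index. For local problems of order one on surfaces this is Prokhorova's universality theorem [P1].

**The space of potentials.** Let $\Gamma=1$ and let $A$ be a single boundary problem. Give the space $\mathcal V$ of potentials the usual topology of compactly supported smooth sections.

Let $\mathcal C$ be the real Banach space of symmetric operators on the domain of $A$ which are compact as operators from this domain, with the graph norm, to $H$. By Lemma 2.1 there is a continuous inclusion $\mathcal V\to\mathcal C$. Denote by $\mathcal V^{\mathrm{inv}}$ and $\mathcal C^{\mathrm{inv}}$ the open subsets of perturbations making $A$ invertible.

**8.3. Theorem.** *The inclusion $\mathcal V^{\mathrm{inv}}\to\mathcal C^{\mathrm{inv}}$ is a weak homotopy equivalence, and both spaces are weakly homotopy equivalent to $\mathbf Z\times BU$. The spectral flow from a fixed element of $\mathcal V^{\mathrm{inv}}$ defines a bijection $\pi_0(\mathcal V^{\mathrm{inv}})\to\mathbf Z$.*

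***Proof.*** Let $\Pi_N$ be the spectral projection of $A$ for $[-N,N]$. For $C\in\mathcal C$ we have $\Pi_NC\Pi_N\to C$ in $\mathcal C$, uniformly on compact sets.

Let $W$ be a disc and $w\mapsto C_w$ a map $W\to\mathcal C^{\mathrm{inv}}$ whose restriction to $\partial W$ is a continuous map into $\mathcal V^{\mathrm{inv}}$. Extend this restriction to a family of potentials $V_w$, $w\in W$. By the above convergence and Lemma 7.1, the family $C_w-V_w$ can be uniformly approximated in $\mathcal C$ by an elementary family $K_w$. Since $C_w-V_w$ vanishes on $\partial W$, we may assume that the coefficients of $K_w$ vanish there.

If the approximation is close enough, the linear homotopy from $C_w$ to $V_w+K_w$ stays in $\mathcal C^{\mathrm{inv}}$. Theorem 7.3, applied to $A+V_w$ and $K_w$, continues it to a map into $\mathcal V^{\mathrm{inv}}$. Both homotopies are constant on $\partial W$. This proves the first claim.

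The identification of $\mathcal C^{\mathrm{inv}}$ is standard (compare [AS]). By the same convergence, $\mathcal C^{\mathrm{inv}}$ is weakly equivalent to the direct limit of its subspaces defined by $C=\Pi_NC\Pi_N$. Restricting $A+C$ identifies such a subspace with the space of invertible Hermitian operators in $\operatorname{Im}\Pi_N$. Passing to the negative subspace gives a homotopy equivalence with the disjoint union of all Grassmannians of $\operatorname{Im}\Pi_N$.

As $N$ grows, the new negative eigenvectors of $A$ are added to the subspace, and the new positive ones to its complement. There are infinitely many of each kind, so the limit is $\mathbf Z\times BU$. The difference of the $\mathbf Z$-coordinates of two points is the difference of the dimensions of their negative subspaces. Up to sign, this is the spectral flow. ∎

## 9. Examples

**The circle.** Let $A=-i\,d/dt$ act on $\mathbf C^r$-valued functions on the circle. The monodromy of $A+V$ defines a fibration of the contractible space $\mathcal V$ over $U(r)$. The operator is invertible exactly when the monodromy does not have the eigenvalue $1$, and such matrices form a contractible set. Hence $\mathcal V^{\mathrm{inv}}$ is weakly equivalent to $\Omega U(r)$.

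So Theorem 8.3 fails in dimension one. It becomes true only in the limit $r\to\infty$, where it is the Bott periodicity theorem.

**Spinors in dimension three.** Let $A$ be the Dirac operator of a closed connected Riemannian spin $3$-manifold. The spinor bundle has rank two, and its Hermitian endomorphisms are exactly the sums of an electric and a magnetic potential. By Theorem 8.3, the electromagnetic potentials without zero modes form a space weakly equivalent to $\mathbf Z\times BU$. In contrast with the circle, no increase of the rank is needed.

**Even order and dimension two.** For the Dirichlet Laplacian, the potentials making the operator positive form a convex component of $\mathcal V^{\mathrm{inv}}$. So Theorem 8.3 does not extend to all operators of even order. We make no claim about Theorem 8.1 for even order.

For $n=2$ the first inductive step in Theorem 5.2 has $p=1$, and the stiffnesses of (4) are no longer positive. Our proof therefore does not decide whether Theorems 8.1 and 8.3 hold on surfaces.
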